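\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bvec}[1]{{\mathbf #1}}

\begin{document}

\title{Multirefringent Dirac fermions with prescribed velocities in a spinless square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennett {\it et al.} [Phys. Rev. A {\bf 83}, 053636 (2011)] found Dirac fermions with two tunable velocities for spinless atoms on a square lattice. We extend this to any number $N$ of distinct prescribed velocities, using one orbital per site and real nearest neighbour hopping in a single plane. For even $N$, an $N\times N$ unit cell gives a single zero energy node of $N$ isotropic cones. For every $N$, a cell of $2N^2$ sites gives a pair of nodes, each with $N$ cones of equal winding. The degeneracy, the isotropy and the velocities are exact. We prove that neither type of node can occur with a smaller cell, and give a pulse sequence that generates the hopping.
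\end{abstract}

\maketitle

A band touching in two dimensions can carry several Dirac cones with different slopes. Kennett {\it et al.} \cite{Kennett} obtained two such cones by modifying the driven optical lattice of Ref.~\cite{Sorensen}. Their birefringent model needs only spinless particles, nearest neighbour hopping and a $2\times2$ unit cell. It has since become a testing ground for interaction effects in systems with more than one ``speed of light'' \cite{Interactions}.

The known routes to an arbitrary number of tunable cones add degrees of freedom at each point of the plane. Lan {\it et al.} \cite{Lan} obtain $N$ cones at each of four Dirac points from atoms with $2N$ internal states and state dependent hopping. D\'ora {\it et al.} \cite{Dora} use a stack of $2N$ triangular layers (see also Ref.~\cite{Watanabe}). Within a single plane, the Hofstadter model at flux $p/q$ with $q$ even has $q$ cones, but they share one velocity \cite{Wen}. Surveys of planar tilings have found individual examples with up to elevenfold degeneracy \cite{Tilings}.

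In this Letter we show that the ingredients of Ref.~\cite{Kennett} suffice for every $N$, and we find the smallest unit cell. We call $\bvec K$ an \emph{$N$-cone node} if exactly $2N$ bands meet there and, measured from the crossing,
\begin{equation}
E_{\bvec K+\bvec q}=\pm v_m|\bvec q|+O(q^2),\qquad m=1,\dots,N,
\label{eq:node}
\end{equation}
with all $v_m>0$. The lattice constant is unity and velocities are in energy units. Given any $0<v_1<\dots<v_N$, we prove the following for spinless particles on the square lattice.

(A) There is a real nearest neighbour hopping model with $2N^2$ sites per cell whose only zero energy points are two $N$-cone nodes $\pm\bvec K$ with these velocities. At each node the cones have equal winding, in the sense of Eq.~(\ref{eq:wind}) below.

(B) If $N$ is even, there is such a model with an $N\times N$ cell whose only zero energy point is one $N$-cone node with these velocities.

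(C) Both cells are minimal. An $N$-cone node at any energy requires $N^2$ sites per cell, even if complex nearest neighbour hopping and on-site potentials are allowed. With real hopping, no potentials and periods that preserve the two sublattices, $N$ cones of equal winding at zero energy require $2N^2$ sites.

The birefringent model is the case $N=2$ of (B).

Any bounded real hopping pattern can be generated in the manner of Refs.~\cite{Kennett,Sorensen}. Let
$\hat T_{\bvec e}=-{\mathcal J}\sum_{\bvec r}(\hat c^\dagger_{\bvec r+\bvec e}\hat c_{\bvec r}+{\rm h.c.})$
be the uniform hopping along $\bvec e=\hat{\bvec x},\hat{\bvec y}$. Replace the quadrupolar potential by pulses that imprint the phases $\hat\Phi_{\bvec e}=\sum_{\bvec r}\phi^{\bvec e}_{\bvec r}\hat n_{\bvec r}$. Four hopping pulses of duration $\tau$ in each period $t_0$ give
$$
U(t_0)=\prod_{\bvec e}\prod_{\sigma=\pm}e^{i\sigma\hat\Phi_{\bvec e}}e^{-i\tau\hat T_{\bvec e}/\hbar}e^{-i\sigma\hat\Phi_{\bvec e}} .
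$$
Up to an error $O[({\mathcal J}\tau/\hbar)^2]$ in the single particle propagator, this equals $e^{-iH_{\rm eff}t_0/\hbar}$ with
$$
H_{\rm eff}=-2J_0\sum_{\bvec r,\bvec e}\cos(\phi^{\bvec e}_{\bvec r+\bvec e}-\phi^{\bvec e}_{\bvec r})
(\hat c^\dagger_{\bvec r+\bvec e}\hat c_{\bvec r}+{\rm h.c.}),
$$
where $J_0=\tau{\mathcal J}/t_0$. The bonds along $\bvec e$ form open lines, so their phase differences can be chosen independently. Each bond can therefore take any value in $[-2J_0,2J_0]$.

To specify the pattern, label the two sublattices by
$$
A_{ij}=(i+j,\,j-i),\qquad B_{ij}=A_{ij}+(0,1).
$$
Plaquette $(i,j)$ is the one whose lower left corner is $A_{ij}$. Its other corners are $B_{ij}$, $A_{i,j+1}$ and $B_{i+1,j}$. These plaquettes are the black squares of a chessboard, so each bond belongs to exactly one of them. We assign to its left, top, right and bottom bonds the amplitudes
\begin{equation}
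\frac1{g_{ij}},\quad-\frac1{g_{ij}},\quad\frac1{g_{ij}},\quad h_{ij}-\frac1{g_{ij}},
\label{eq:bonds}
\end{equation}
and call the resulting hopping matrix from $A$ to $B$ sites $D$.

Fix an integer $n\geq1$ and a number $\epsilon>0$, and put $\eta=\epsilon/(1+n\epsilon)$ and $\kappa=2\epsilon\eta$. For $1\leq i,j\leq n$ we choose
\begin{gather}
g_{ij}=\delta_{ij}+\epsilon\rho_{ij},\qquad h_{ij}=2\delta_{ij}-2\eta\rho_{ji},
\label{eq:gh}\\
\rho_{ij}=\begin{cases}
[1+\kappa(i-1)(n-j)]^{-1}, & i\leq j,\\
-[1+\kappa j(n+1-i)]^{-1}, & i>j,
\end{cases}\nonumber
\end{gather}
and repeat these values with period $n$ in $i$ and in $j$. No $g_{ij}$ vanishes. Finally, we multiply the four bonds at each $A$ site by a factor $s_{\bvec r}>0$:
\begin{equation}
H=\sum_{\bvec r\in A,\,\bvec r'\in B}D_{\bvec r'\bvec r}\,s_{\bvec r}\,
(\hat c^\dagger_{\bvec r'}\hat c_{\bvec r}+{\rm h.c.}).
\label{eq:H}
\end{equation}
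With $S={\rm diag}(s_{\bvec r})$, the energies are plus and minus the singular values of $DS$.

In case (A) we take $n=N$ and give $s_{\bvec r}$ the periods $(n,\pm n)$ of $D$. In case (B) we take $n=N/2$ and require only the periods $(N,0)$ and $(0,N)$. For $n=1$ we have $gh=2$, and $D$ is the uniform $\pi$-flux model. Case (B) then has two inequivalent $A$ sites and is gauge equivalent to the model of Ref.~\cite{Kennett}, with $J_\pm=s_\pm/(1+\epsilon)$.

{\it Transfer matrix}: For an amplitude $a_{ij}$ on the sites $A_{ij}$, define $b^\pm_{ij}$ by
\begin{equation}
\begin{pmatrix}a_{i,j+1}\\ b^+_{ij}\end{pmatrix}
=\begin{pmatrix}1&g_{ij}\\ h_{ij}&1\end{pmatrix}
\begin{pmatrix}a_{ij}\\ b^-_{ij}\end{pmatrix},
\label{eq:cross}
\end{equation}
which is possible because $g_{ij}\neq0$. By Eq.~(\ref{eq:bonds}), the equation $Da=f$ reads
\begin{equation}
b^-_{i+1,j}=b^+_{ij}-f_{i+1,j},
\label{eq:source}
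\end{equation}
where $f_{ij}$ is the amplitude on $B_{ij}$. For $f=0$ the cell $1\leq i,j\leq n$ is thus a network of $n$ wires crossing $n$ others. It maps the inputs $a_i=a_{i1}$, $b_j=b^-_{1j}$ to the outputs $a'_i=a_{i,n+1}$, $b'_j=b^+_{nj}$. We claim that this map is
\begin{equation}
\begin{pmatrix}a'\\ b'\end{pmatrix}={\mathcal R}\begin{pmatrix}a\\ b\end{pmatrix},
\qquad
{\mathcal R}=\begin{pmatrix}I&X\\ 2X^{-1}&I\end{pmatrix}.
\label{eq:R}
\end{equation}
Here $X=I+\epsilon\Omega$ and $X^{-1}=I-\eta\Omega$, where $\Omega$ is the $n\times n$ matrix of ones.

To prove this we start from Eq.~(\ref{eq:R}) and recover the network. The method, factoring a matrix into crossings by intersecting flags, is familiar from work on discrete integrable systems and total positivity \cite{Factor}. Regard $a'_l$ and $b'_l$ as linear forms in the $2n$ inputs. They are independent, since Eq.~(\ref{eq:R}) inverts to
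\begin{equation}
a=-a'+Xb',\qquad b=-b'+2X^{-1}a'.
\label{eq:Rinv}
\end{equation}
For $0\leq i,j\leq n$ let
\begin{align*}
{\mathcal I}_{ij}&={\rm span}(a_1,\dots,a_i;\,b_1,\dots,b_j),\\
{\mathcal O}_{ij}&={\rm span}(a'_{i+1},\dots,a'_n;\,b'_{j+1},\dots,b'_n).
\end{align*}
We check below that these spaces are complementary. Let $\Pi_{ij}$ project onto ${\mathcal O}_{ij}$ along ${\mathcal I}_{ij}$, and set
$$
\alpha_{ij}=\Pi_{i-1,j}\,a_i,\qquad \beta_{ij}=\Pi_{i,j-1}\,b_j .
$$
Equation~(\ref{eq:Rinv}) gives $\alpha_{i0}=a_i$ and $\beta_{0j}=b_j$. Equation~(\ref{eq:R}) gives $\alpha_{in}=a'_i$ and $\beta_{nj}=b'_j$.

The forms $\alpha_{i,j-1}$, $\beta_{i-1,j}$, $\alpha_{ij}$ and $\beta_{ij}$ all lie in ${\mathcal I}_{ij}\cap{\mathcal O}_{i-1,j-1}$. A form in this space is fixed by its coefficients of $a_i$ and $b_j$, because ${\mathcal I}_{i-1,j-1}\cap{\mathcal O}_{i-1,j-1}=0$. For the four forms these coefficients are $(1,0)$, $(0,1)$, $(1,\tilde g_{ij})$ and $(\tilde h_{ij},1)$, for some numbers $\tilde g_{ij}$ and $\tilde h_{ij}$. Hence
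$$
\alpha_{ij}=\alpha_{i,j-1}+\tilde g_{ij}\beta_{i-1,j},\quad
\beta_{ij}=\tilde h_{ij}\alpha_{i,j-1}+\beta_{i-1,j}.
$$
This is Eq.~(\ref{eq:cross}). It remains to verify complementarity and to show that $\tilde g=g$ and $\tilde h=h$.

For $1\leq i\leq n$ and $0\leq j\leq n$, write an element of ${\mathcal O}_{i-1,j}$ as $\sum_l(\mu_la'_l+\nu_lb'_l)$, with $\mu_l=0$ for $l<i$ and $\nu_l=0$ for $l\leq j$. Put $\xi=\epsilon\sum_l\mu_l$, $\zeta=\eta\sum_l\nu_l$ and $\gamma=2\zeta+\xi$. This element lies in $\theta a_i+{\mathcal I}_{i-1,j}$ precisely when
\begin{align*}
\mu_l+2\nu_l-2\zeta&=\theta\delta_{li}\quad(l\geq i),\\
\mu_l+\nu_l+\xi&=0\qquad(l>j).
\end{align*}
Its coefficient of $b_j$ is $\mu_j+\xi$.

If $i\leq j$, then $\mu_l=\theta\delta_{li}+2\zeta$ for $i\leq l\leq j$, while $\nu_l=\gamma$ and $\mu_l=-\gamma-\xi$ for $l>j$. Summing over $l$,
\begin{align*}
\zeta&=\eta(n-j)\gamma,\\
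\xi&=\epsilon[\theta+2(j-i+1)\zeta-(n-j)(\gamma+\xi)].
\end{align*}
With $\epsilon-\eta=n\epsilon\eta$ these give $[1+\kappa(i-1)(n-j)]\gamma=\epsilon\theta$. The coefficient of $b_j$ is $\theta\delta_{ij}+\gamma$.

If $i>j$, then $\nu_l=-\xi$ for $j<l<i$, while $\nu_l=\theta\delta_{li}+\gamma$ and $\mu_l=-\nu_l-\xi$ for $l\geq i$. Summing over $l$,
\begin{align*}
\xi&=-\epsilon[\theta+(n+1-i)(\gamma+\xi)],\\
\zeta&=\eta[\theta+(n+1-i)\gamma-(i-1-j)\xi].
\end{align*}
These give $\zeta=(\eta j-1)\xi$ and $[1+\kappa j(n+1-i)]\xi=-\epsilon\theta$. The coefficient of $b_j$ is $\xi$.

In both cases $\theta=0$ forces $\mu=\nu=0$. This proves that ${\mathcal I}_{i-1,j}$ and ${\mathcal O}_{i-1,j}$ are complementary. The remaining pairs ${\mathcal I}_{nj}$, ${\mathcal O}_{nj}$ are complementary by inspection. Taking $\theta=1$ gives $\tilde g_{ij}=g_{ij}$.

Finally, the substitution $(a,b)\to(b,2a)$ preserves the form of Eq.~(\ref{eq:R}) with $X\to X^{-1}$, that is, with $(\epsilon,\eta)\to(-\eta,-\epsilon)$. It leaves $\kappa$ and the relation $\epsilon-\eta=n\epsilon\eta$ unchanged. The same calculation therefore gives $\tilde h_{ij}=2(\delta_{ij}-\eta\rho_{ji})=h_{ij}$, which proves Eq.~(\ref{eq:R}).

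{\it Fermion multirefringence}: We now solve $Da=f$ for Bloch waves. The phases for $i\to i+n$ and $j\to j+n$ are $z=e^{in(k_x-k_y)}$ and $w=e^{in(k_x+k_y)}$. Let $\Psi$ be the vector of $2n$ inputs. Sweeping through the cell with Eqs.~(\ref{eq:cross}) and (\ref{eq:source}) expresses the $n^2$ amplitudes $a_{ij}$ as $L_0f+L_1\Psi$, and the inputs of the next cells as ${\mathcal R}\Psi+L_2f$. The matrices $L_0,L_1,L_2$ are polynomials in $g$ and $h$. With $Z={\rm diag}(wI,zI)$, the Bloch condition is
$$
(Z-{\mathcal R})\Psi=L_2f .
$$
Direct multiplication shows that $(Z-{\mathcal R})Q=p$, where
$$
Q=\begin{pmatrix}(z-1)I&X\\ 2X^{-1}&(w-1)I\end{pmatrix}
$$
and $p=(z-1)(w-1)-2$ is a scalar. Hence
\begin{equation}
D_{\bvec k}^{-1}=G_{\bvec k}/p,\qquad G_{\bvec k}=pL_0+L_1QL_2 .
\label{eq:green}
\end{equation}
Since $p=2e^{ink_x}(i\sin nk_x-\cos nk_y)$, we have $|p|=2n\Delta_{\bvec k}$ with
\begin{equation}
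\Delta_{\bvec k}=\frac1n\sqrt{\sin^2nk_x+\cos^2nk_y}.
\label{eq:Delta}
\end{equation}
In the Brillouin zone of $D$ this vanishes only at $\pm\bvec K$, where $\bvec K=(0,\pi/2n)$. Near either point $\Delta=|\bvec q|+O(q^3)$.

At $p=0$ both $Z-{\mathcal R}$ and $Q$ have rank $n$. So $D_{\pm\bvec K}$ has exactly $n$ zero modes, and $G_{\pm\bvec K}$ has rank at most $n$. On the other hand, the block of $G_{\bvec k}$ that maps the boundary sources $f_{n+1,j}$ to the amplitudes $a_{i1}$ is $-X$, which is invertible. Thus $G_{\bvec k}$ has rank at least $n$ everywhere and exactly $n$ at the nodes.

In case (A) define $\Gamma_{\bvec k}=G_{\bvec k}G_{\bvec k}^\dagger/4n^2$. In case (B) the larger cell folds $\bvec k$ together with $\bvec k+(0,\pi/n)$, so the two nodes become one. We then let $\Gamma_{\bvec k}$ be the orthogonal direct sum of this matrix at the two momenta. The essential point is that $\Delta$ takes the \emph{same} value at both. In either case, therefore,
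\begin{equation}
(SD^\dagger DS)_{\bvec k}^{-1}=F_{\bvec k}/\Delta_{\bvec k}^2,\qquad
F_{\bvec k}=S^{-1}\Gamma_{\bvec k}S^{-1}.
\label{eq:F}
\end{equation}
The matrix $F_{\bvec k}$ is positive semidefinite and analytic in $\bvec k$. Its rank is at least $N$, and exactly $N$ at a node.

Write the $N$ largest eigenvalues of $F_{\bvec k}$ as $u_m(\bvec k)^{-2}$, with $u_1\leq\dots\leq u_N$. By Weyl's inequality the $u_m$ are Lipschitz continuous. The $2N$ central bands of $H$ are exactly
\begin{equation}
E_{\bvec k}=\pm\frac{u_m(\bvec k)}{n}\sqrt{\sin^2nk_x+\cos^2nk_y}.
\label{eq:bands}
\end{equation}
No other band reaches zero, since $DS$ has $N$ zero modes at a node and none elsewhere. Expanding Eq.~(\ref{eq:bands}) gives Eq.~(\ref{eq:node}) with $v_m=u_m(\bvec K)$, independent of the direction of $\bvec q$. This holds for every $\epsilon>0$ and every choice of site factors. In case (A) the velocities at $-\bvec K$ are the same, because $H$ is real.

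We say that the cones have \emph{equal winding} if the Bloch matrix from $A$ to $B$ sites has determinant
\begin{equation}
{\rm const}\times(q_x\pm iq_y)^N+O(q^{N+1}).
\label{eq:wind}
\end{equation}
The determinant of the linear system (\ref{eq:cross}), (\ref{eq:source}) can be found either by eliminating $b^\pm$ first or by sweeping through the cell. Up to phases, the results are $\det D_{\bvec k}\prod g_{ij}$ and $\det(Z-{\mathcal R})=p^n$. Since $p\propto q_x\pm iq_y$ to first order, Eq.~(\ref{eq:wind}) holds in case (A).

{\it Prescribed velocities}: It remains to show that the site factors can produce any set of distinct slopes. Although $D$ diverges as $\epsilon\to0$, the matrix $G_{\bvec k}$ is analytic there. At $\epsilon=0$ it is found by solving Eqs.~(\ref{eq:cross}) and (\ref{eq:source}) with $(g,h)=(1,2)$ on the \emph{diagonal} plaquettes $i\equiv j \pmod n$ and $g=h=0$ on the others.

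For each diagonal plaquette $(i,j)$, call the $n$ sites $A_{i,j+1},\dots,A_{i,j+n}$ a \emph{chain}. The chains partition the $A$ sublattice, and there are $N$ inequivalent ones in both cases. At $\epsilon=0$, Eq.~(\ref{eq:cross}) makes $a$ constant on each chain, with value $\bar a_{ij}$. On a diagonal plaquette it gives $b^\pm_{ij}=\bar a_{ij}\pm\bar a_{i,j-n}$, and elsewhere it gives $b^+=b^-$. Summing Eq.~(\ref{eq:source}) between successive diagonal plaquettes,
$$
\bar a_{ij}+\bar a_{i,j-n}-\bar a_{i+n,j}+\bar a_{i+n,j-n}=\sum_{l=1}^nf_{i+l,j}.
$$
For a Bloch wave the left side is $-p\,\bar a_{ij}/w$. So, up to a phase, $G$ sums $f$ over a segment of $n$ sites and copies the result onto the $n$ sites of one chain. It follows that at $\epsilon=0$
$$
\Gamma_{\bvec k}=\frac14\sum_{m=1}^NP_m ,
$$
where $P_m$ is the rank one projector onto the Bloch wave that is constant on chains of class $m$ and zero elsewhere.

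Now set $s_{\bvec r}=s_m$ on the chains of class $m$, with $s_1<\dots<s_N$. At $\epsilon=0$, Eq.~(\ref{eq:F}) gives $u_m(\bvec k)=2s_m$ for all $\bvec k$. The nonzero eigenvalues of $F_{\bvec K}$ are simple, so the map
$$
(s_1,\dots,s_N;\epsilon)\mapsto\bigl(u_1(\bvec K),\dots,u_N(\bvec K)\bigr)
$$
is analytic near $s_m=v_m/2$, $\epsilon=0$. Its Jacobian with respect to $s$ at that point is $2I$. By the implicit function theorem, for every sufficiently small $\epsilon>0$ there are factors $s_m=v_m/2+O(\epsilon)$ for which $u_m(\bvec K)=v_m$ \emph{exactly}. This proves (A) and (B).

These models are multirefringent well away from the node too. Since $F_{\bvec k}$ depends analytically on $\epsilon$, we have $u_m(\bvec k)=v_m+O(\epsilon)$ uniformly over the Brillouin zone.

All the remaining bands lie at $|E|\geq C/\epsilon$ for some $C>0$. To see this, note that $\epsilon D$ has a limit $D_*$ as $\epsilon\to0$. In this limit $\epsilon b^+$ and $\epsilon b^-$ both become $\pm(a_{i,j+1}-a_{ij})$ on off-diagonal plaquettes and zero on diagonal ones. The equation $D_*a=0$ makes this quantity independent of $i$, and hence zero. The kernel of $D_*$ therefore consists of the amplitudes that are constant on chains, and has dimension $N$ at every $\bvec k$. By compactness, the other singular values of $\epsilon DS$ stay bounded away from zero for small $\epsilon$.

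{\it Size of the unit cell}: To prove (C), consider any Hamiltonian with on-site and nearest neighbour terms. Let its lattice of periods be $\Lambda$, with $M$ sites per cell, and let it have an $N$-cone node at $\bvec K$ with energy $E_0$.

Each term of $\det(H_{\bvec k}-E_0)$ is proportional to $e^{i\bvec k\cdot\bvec d}$, where $\bvec d$ is a sum of $M$ steps of length zero or one. Thus $|d_x|+|d_y|\leq M$. The steps permute the sites modulo $\Lambda$, so $\bvec d\in\Lambda$. The dual lattice of vectors $\bvec m$ with $\bvec m\cdot\Lambda\subset{\mathbb Z}$ has cell area $1/M$. By Minkowski's theorem it contains some $\bvec m\neq0$ with $|m_x|,|m_y|\leq M^{-1/2}$.

It follows that $\det(H_{\bvec K+t\bvec m}-E_0)$ is a trigonometric polynomial in $t$ of degree at most $\sqrt M$. By Eq.~(\ref{eq:node}) it is not identically zero, and it vanishes to order $2N$ at $t=0$. It can have at most $2\sqrt M$ zeros per period, counted with multiplicity. Therefore
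\begin{equation}
M\geq N^2 .
\end{equation}
The Hofstadter model with a $q\times q$ cell attains this bound with equal velocities. Statement (B) shows that prescribing distinct velocities costs no extra sites.

For the second bound, let the hopping be real, let $\Lambda$ preserve the sublattices, and assume Eq.~(\ref{eq:wind}). Let $P(\bvec k)$ be the determinant of the Bloch matrix from $A$ to $B$ sites. Each of its terms involves $M/2$ unit steps. So, up to a phase, $P$ is a polynomial of degree at most $M/2$ in each of $z_\pm=e^{i(k_x\pm k_y)}$. The same is true of its complex conjugate $\bar P$.

Because $P(-\bvec k)=\bar P(\bvec k)$, the point $-\bvec K$ is a node of opposite winding, and so is not equivalent to $\bvec K$. The $(z_+,z_-)$ torus covers the Brillouin zone $M/2$ times, and thus contains $M$ images of the two nodes. At each image the leading terms of $P$ and $\bar P$ are $(q_x\pm iq_y)^N$ and $(q_x\mp iq_y)^N$, which have no common factor. The two curves therefore have an isolated intersection of multiplicity $N^2$ there. After removing any common factor of the two polynomials, B\'ezout's theorem on ${\mathbb P}^1\times{\mathbb P}^1$ gives $MN^2\leq2(M/2)^2$, or
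\begin{equation}
M\geq2N^2 .
\end{equation}
This completes the proof of (C).

{\it Flux pattern}: The model of Ref.~\cite{Kennett} has flux $\pi$ through every plaquette, which is Kasteleyn's sign condition for dimers on the square lattice. Kenyon, Okounkov and Sheffield \cite{KOS} proved that, for positive periodic weights with these signs, the curve $P=0$ is a Harnack curve. In particular, a zero of $P$ at real $\bvec k$ is either simple or an ordinary double point. An $N$-cone node at zero energy is a zero of $P$ of order $N$. Their theorem thus implies that no periodic modulation of the amplitudes at flux $\pi$ can go beyond birefringence.

Our model escapes this restriction. The product of the four amplitudes in Eq.~(\ref{eq:bonds}) is $(1-g_{ij}h_{ij})/g_{ij}^4$. On off-diagonal plaquettes $g_{ij}h_{ij}\leq\kappa/(1+\kappa)<1$, so they carry zero flux. For small $\epsilon$ they let signals from $n$ copies of the $\pi$-flux lattice pass through one another within the plane, much like the crossing gadgets used for determinants of planar graphs \cite{Datta}.

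In summary, real nearest neighbour hopping of spinless particles on a square lattice supports any number of concentric isotropic Dirac cones with prescribed distinct velocities. A single node needs exactly $N^2$ sites per cell when $N$ is even, and a node of equal winding needs exactly $2N^2$ for every $N$.

The construction has practical costs. The degeneracy and isotropy survive any change of the site factors with the stated periods, but we claim no protection against errors in individual bonds. Our proof that every set of velocities is reached uses small $\epsilon$, where the largest hopping exceeds the central bandwidth by a factor of order $1/\epsilon$. The pulse sequence, like that of Ref.~\cite{Kennett}, is accurate only to leading order, which here calls for ${\mathcal J}\tau/\hbar\ll\epsilon$. For odd $N$ and unrestricted winding, our results place the minimal cell between $N^2$ and $2N^2$ sites but do not determine it. It would also be interesting to extend the studies of Ref.~\cite{Interactions} to these lattices, and to ask how interactions act on more than two velocities.

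\end{document}
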